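\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Ternary cyclotomic polynomials]{Norms of ternary cyclotomic polynomials via roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bzd\k{e}ga's theorem on three measures of a ternary cyclotomic polynomial: its maximum on the unit circle, the sum of squares of its coefficients and the sum of their absolute values. Both sums are controlled by the finite Parseval identity and one averaging step. We also obtain better constants, for order three and for large orders.
\end{abstract}

\subjclass[2010]{11B83, 11C08}
\keywords{cyclotomic polynomial, ternary cyclotomic polynomial, unit circle, Parseval identity}

\maketitle

\section{Introduction and earlier results}

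Let $n=p_1\cdots p_k$ with odd primes $p_1<\dots<p_k$, and write $\Phi_n(z)=\sum_m a_n(m)z^m$ for the cyclotomic polynomial. We measure its size by
\begin{align*}
A_n&=\max_m|a_n(m)|, & S_n&=\sum_m|a_n(m)|,\\
Q_n&=\sum_m a_n(m)^2, & L_n&=\max_{|z|=1}|\Phi_n(z)|.
\end{align*}
There are at most $n$ coefficients, so the triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{chain}
L_n/n\le S_n/n\le\sqrt{Q_n/n}\le A_n.
\end{equation}
Bateman, Pomerance and Vaughan \cite{BPV} showed that $A_n$ is at most
$$M_n=\prod_{j=1}^{k-2}p_j^{2^{k-j-1}-1}.$$
Bzd\k{e}ga gained a factor of about $0.95^{2^k}$ in \cite{Height}, and showed in \cite{Beiter} that $L_n/n$ can be as large as about $0.71^{2^k}M_n$.

For $p<q<r$ we have $M_{pq}=1$ and $M_{pqr}=p$. The bound $A_{pqr}\le\frac23p$, conjectured by Gallot and Moree \cite{GM}, was proved by Juran, Moree, Riekert, Schmitz and V\"ollmecke \cite{JMRSV}, following Zhao and Zhang. The other three measures are the subject of Bzd\k{e}ga's paper \cite{Circle}, whose main theorem we reprove here. We know of no other proof of it. For further background see \cite{Sanna}.

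\section{Main results}

Following \cite{Circle}, we fix $k$ and denote by $\mathcal B_k^\circ$, $\mathcal B_k^\Sigma$, $\mathcal B_k^\square$, $\mathcal B_k$ the upper limits, as $p_1\to\infty$, of the four quantities in \eqref{chain} divided by $M_n$. Thus $\mathcal B_k^\circ\le\mathcal B_k^\Sigma\le\mathcal B_k^\square\le\mathcal B_k$. The next two theorems contain Theorems 1 and 2 of \cite{Circle}, and the second is our main object.

\begin{theorem}\label{t:2}
We have $\mathcal B_2^\circ=4/\pi^2$.
\end{theorem}

\begin{theorem}\label{t:3}
The constants of order three satisfy
\begin{itemize}
\item[(i)] $\mathcal B_3^\circ=1/\pi^2$,
\item[(ii)] $\sqrt2/\pi^2\le\mathcal B_3^\square<0.27$,
\item[(iii)] $\mathcal B_3^\Sigma<0.27$.
\end{itemize}
\end{theorem}

The bounds stated in \cite{Circle} are $\sqrt{3/2}/\pi^2\le\mathcal B_3^\square\le\sqrt{1/12}=0.2886\ldots$ and $\mathcal B_3^\Sigma<0.2731$. There the sum of squares is treated by integrating over $n$ arcs, evaluating a double series with Bernoulli polynomials and maximizing a function of two variables. Part (iii) then needs a separate variational problem. We use none of these steps, and (iii) is immediate from (ii).

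Our proof also closes a gap. The arXiv version of \cite{Circle}, to which all our references are made, derives the constant $1/12$ from the inequality $P(x,y)\le3/8$ for $0<x\le y<1/2$, where $P$ is the polynomial in its Theorem 13. However, $P(0.3,0.5)=0.4718$, and the full bound of that theorem equals $0.0873\ldots>1/12$ at this point.

As an application we get Theorem 3 of \cite{Circle}, with its constant $0.859125$ lowered.

\begin{theorem}\label{t:k}
As $k\to\infty$ we have $\mathcal B_k\le(C+o(1))^{2^k}$, where $C=(2/\pi^2)^{1/8}=0.8191\ldots$
\end{theorem}

The two supplementary results of \cite{Circle}, on jumps and on relatives of cyclotomic polynomials, are not discussed here.

\section{Preliminaries}

We take from \cite{Beiter,Circle} the product of sines below, the idea of locating $nx$ modulo each prime factor of $n$, and the extremal examples. Our treatment of $L_n$ is a shortened form of the one in \cite{Circle}.

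The treatment of $Q_n$ differs in two ways. First, we use only the values of $\Phi_n$ at the $n$th roots of unity. Most of them vanish, and the others are explicit (compare \cite{BHM}). Second, we keep the factor $|\Phi_p|^2$, which \cite{Circle} replaces by its maximum $p^2$. Its \emph{sum} over any rotated set of $p$th roots of unity is also only $p^2$. This reduces a double series to a single one, which can be estimated by hand.

Put $s(x)=|\sin\pi x|$ and $F(x)=|\Phi_n(e^{2\pi ix})|$. M\"obius inversion gives
\begin{equation}\label{F}
F(x)=\prod_{d\mid n}s(dx)^{\mu(n/d)},
\end{equation}
where limits are taken at removable singularities. We freely use the inequalities $s(x)\le\pi|x|$ and $s(\ell x)\le\ell s(x)$ for positive integers $\ell$, and $s(x)\ge2|x|$ for $|x|\le\frac12$. Keeping only the first factors of Euler's products for $\cos\pi(\frac12-t)$ and $\sin\pi t$, we also get
\begin{equation}\label{euler}
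s(t)\le4t(1-t),\qquad s(t)\le\pi t(1-t^2)\qquad(0\le t\le\tfrac12).
\end{equation}
Unless stated otherwise, asymptotics refer to $p=p_1\to\infty$ and are uniform in the other primes. We write $f\lesssim g$ for $f\le(1+o(1))g$ and $f\ll g$ for $f=O(g)$.

By continuity, in bounding $L_n$ from above we may assume that $nx\notin\mathbb Z$. For each prime $\ell\mid n$ let $u_\ell$ be a multiple of $\ell$ nearest to $nx$, and put $\delta_\ell=|nx-u_\ell|$. Then
$$s(nx/\ell)=s(\delta_\ell/\ell)\ge2\delta_\ell/\ell.$$

\begin{lemma}\label{l:near}
Let $k\in\{2,3\}$ and $nx\notin\mathbb Z$.
\begin{itemize}
\item[(i)] If the $u_\ell$ are all equal, then $F(x)\ll1$.
\item[(ii)] If they are pairwise distinct, then
$$\frac{s(nx)}{\prod_{\ell\mid n}s(nx/\ell)}\lesssim
\begin{cases}4n/\pi^2&\text{for }k=2,\\ n/\pi^2&\text{for }k=3.\end{cases}$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) The common value is a multiple of $n$, so after shifting $x$ by an integer we have $|nx|\le p/2$. Each factor $s(dx)$ in the denominator of \eqref{F} is then at least $2d|x|$, and each factor in the numerator is at most $\pi d|x|$. Since $\prod_{d\mid n}(d|x|)^{\mu(n/d)}=1$, we get $F(x)\le(\pi/2)^4$.

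(ii) The three smallest distances from $nx$ to integers are $t$, $1-t$, $1+t$ for some $t\in(0,\frac12]$. Hence the $\delta_\ell$, in increasing order, are at least the first $k$ of these numbers. If $0<\tau\le\min\{\delta_\ell,\frac32\}$, then $s(\delta_\ell/\ell)\ge s(\tau/\ell)\sim\pi\tau/\ell$. So the quotient is
$$\lesssim\frac{n\,s(t)}{\pi^2t(1-t)}\quad\text{for }k=2,\qquad
\lesssim\frac{n\,s(t)}{\pi^3t(1-t^2)}\quad\text{for }k=3,$$
and \eqref{euler} applies.
\end{proof}

\section{Warm up: binary polynomials}

\begin{proof}[Proof of Theorem \ref{t:2}]
For $n=pq$ we have $F(x)=s(x)s(nx)/(s(px)s(qx))$, so Lemma \ref{l:near} gives $L_n\lesssim4n/\pi^2$.

Conversely, as in \cite{Beiter}, take $q\equiv2\pmod p$ and $nx=q\frac{p+1}2-\frac12$. Then $q\mid nx+\frac12$, $p\mid nx-\frac12$ and $x\to\frac12$. Therefore
$$F(x)=\frac{s(x)}{s(\frac1{2p})s(\frac1{2q})}\sim\frac{4n}{\pi^2}.\qedhere$$
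\end{proof}

\section{Ternary polynomials: maximum on circle}

In this section and the next, $n=pqr$ with $p<q<r$. Formula \eqref{F} reads
\begin{equation}\label{F3}
F(x)=\frac{s(px)s(qx)s(rx)}{s(x)}\cdot\frac{s(nx)}{s(qrx)s(rpx)s(pqx)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:3}(i)]
The first fraction in \eqref{F3} is at most $p$. By Lemma \ref{l:near}, $F(x)\lesssim pn/\pi^2$ unless exactly two of $u_p,u_q,u_r$ coincide. We show that $F(x)\ll n$ in that case.

The ordering of the primes plays no role here, so suppose that $u_q=u_r\ne u_p$, and put $\delta=\delta_q=\delta_r$. Since $qr\mid u_q$, we have $s(px)\le\pi\delta/(qr)$. One of $\delta,\delta_p$ is at least $\frac12$, so $s(nx)\le\pi\min\{\delta,\delta_p\}\le2\pi\delta\delta_p$. Consequently
$$F(x)\le\frac{\pi\delta}{qr}\cdot q\cdot2\pi\delta\delta_p\cdot\frac{n}{8\delta_p\delta^2}=\frac{\pi^2n}{4r}\ll n.$$

For the lower bound we use the example of \cite[Lemma 11]{Circle}. By Dirichlet's theorem there are primes $r>q>p^2$ with $q\equiv r\equiv2\pmod p$ and $(p-1)r\equiv-4\pmod q$. The integer $N=1+r\frac{p-1}2$ is congruent to $0,-1,1$ modulo $p,q,r$ respectively. In particular $N\equiv q\frac{p+1}2-1\pmod{pq}$. For $x_0=N/n$ it follows that
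$$px_0\to0,\qquad qx_0\to\tfrac12,\qquad rx_0\equiv\tfrac12+o(1)\pmod1.$$
So the first fraction in \eqref{F3} is $\sim p$, and the second equals $p/(s(1/q)s(1/r))$. Thus
\begin{equation}\label{peak}
F(x_0)\sim pn/\pi^2.\qedhere
\end{equation}
\end{proof}

\section{Ternary polynomials: sums of coefficients}

Since $\deg\Phi_n<n$, the finite Parseval identity gives
\begin{equation}\label{parseval}
Q_n=\frac1n\sum_{N\bmod n}F(N/n)^2.
\end{equation}
We single out the weight
$$w(x)=\Big(\frac{s(px)}{p\,s(x)}\Big)^2=\Big|\frac1p\sum_{j=0}^{p-1}e^{2\pi ijx}\Big|^2.$$
It satisfies $0\le w\le1$ and $|w'|\ll p$, and by orthogonality of characters
\begin{equation}\label{mass}
\sum_{m\bmod p}w(x+m/p)=1\qquad\text{for every }x.
\end{equation}
Fix a partial fraction decomposition $1/n=\alpha+\beta+\gamma$ with $p\alpha,q\beta,r\gamma\in\mathbb Z$, and put $\xi=r\alpha$, $\eta=q\alpha$. For nonzero integers $m,h,d$ with $h=m-d$ define
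$$K(m,d)=\frac1{m^2h^2}+\frac1{m^2d^2}+\frac1{h^2d^2},\qquad
T(m,d)=s(m\xi)^2s(h\eta)^2K(m,d).$$
The kernel $K$ also occurs in \cite{Circle}, as the value of an integral.

\begin{lemma}\label{l:formula}
We have
$$\frac{Q_n}{p^2n}=\frac1{\pi^4}\sum_{d\ne0}\ \sum_{\substack{|m|<p/2\\ m\ne0,d}}w(m\alpha+d\gamma)\,T(m,d)+o(1).$$
\end{lemma}

\begin{proof}
For $x=a\alpha+b\beta+c\gamma$ with integers $a,b,c$ we have
$$qrx\equiv a/p,\qquad rpx\equiv b/q,\qquad pqx\equiv c/r\pmod1.$$
So the triples with $|a|<p/2$, $|b|<q/2$, $|c|<r/2$ parametrize the points in \eqref{parseval}. We sort them by the number of zero entries.

With no zero entry $F(x)=0$, and with three $F(x)=1$. If $b=c=0\ne a$, then \eqref{F3} gives
$$F(x)=\frac{s(qx)s(rx)}{s(x)s(a/p)}\le\frac n{|a|},$$
and likewise in the two symmetric cases. All these points contribute $O(n^2)$ to $\sum F(x)^2$, hence $O(p^{-2})$ to $Q_n/(p^2n)$.

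Now let exactly one entry vanish. If it is $c$, then $s(nx)/s(pqx)$ takes the limiting value $r$, and the contribution of $x$ to $Q_n/(p^2n)$ is
\begin{equation}\label{term}
\frac{F(x)^2}{p^2n^2}=\frac{w(x)\,s(rx)^2s(qx)^2}{\big(p\,s(a/p)\big)^2\big(q\,s(b/q)\big)^2}.
\end{equation}
If it is $a$ or $b$, the numerator is the same and the denominator is formed from the other two entries. The numerator is at most $1$. The denominator is at least $16a^2b^2$, and tends to $\pi^4a^2b^2$ for fixed $a,b$. As $\sum(ab)^{-2}$ converges, dominated convergence allows us to evaluate each term up to $o(1)$ with $(a,b,c)$ fixed.

Put $m=a-b$, $h=a-c$ and $d=m-h$. Then
$$x=m\alpha+d\gamma+b/n=h\alpha-d\beta+c/n.$$
Since $r\gamma$ and $q\beta$ are integers, the numerator in \eqref{term} equals
$$w(m\alpha+d\gamma)\,s(m\xi)^2s(h\eta)^2+o(1).$$
This main term is zero if $m=0$ or $h=0$. It is also zero if $d=0$ and $0<|m|<p$, because then $w(m\alpha)=0$. Every other pair $(m,d)$ comes from exactly three triples with one zero entry:
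$$(0,-m,-h),\qquad(m,0,d),\qquad(h,-d,0).$$
The reciprocals of their limiting denominators add up to $K(m,d)/\pi^4$. The condition $|m|<p/2$ holds eventually for each fixed triple, so by the same domination it may be imposed.
\end{proof}

\begin{lemma}\label{l:max}
Let $T_d=\sup_{m\ne0,d}T(m,d)$. For all real $\xi,\eta$ we have $\sum_{d\ne0}T_d\le337/48$.
\end{lemma}

\begin{proof}
Clearly $T_{-d}=T_d$. If $d\ge3$, then $|mh|\ge|m|+|h|-1\ge d-1$. Also $m^{-2}+h^{-2}\le1+(mh)^{-2}$, so
$$T_d\le\frac1{(d-1)^2}+\frac1{d^2}+\frac1{d^2(d-1)^2}
=\frac2{d(d-1)}+\frac2{d^2(d-1)^2}\le\frac{7/3}{d(d-1)}.$$
These bounds telescope to $\sum_{d\ge3}T_d\le7/6$.

Let $d\in\{1,2\}$. We have $K=\frac32$ for $(m,h)=(2,1)$, $(-1,-2)$, which have $d=1$, and for $(m,h)=(1,-1)$, which has $d=2$. In all other cases the numbers $|m|,|h|,d$, in increasing order, are at least $1,2,3$, so $K\le\frac14+\frac19+\frac1{36}<\frac12$.

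Choose $\theta\in\{\xi,\eta\}$ with $s(2\theta)$ maximal and put $\sigma=s(\theta)^2$. Then $s(2\theta)^2=4\sigma(1-\sigma)$, whence
$$T_1\le\max\{6\sigma(1-\sigma),\tfrac12\},\qquad T_2\le\max\{\tfrac32\sigma,\tfrac12\}.$$
Both maxima are at most $\frac32$, so
$$T_1+T_2\le\max\{\tfrac{15}2\sigma-6\sigma^2,\,2\}\le\tfrac{75}{32}.$$
Finally, $2(\frac{75}{32}+\frac76)=\frac{337}{48}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}(ii) and (iii)]
As $m$ runs over $|m|<p/2$, the point $m\alpha$ runs over the multiples of $1/p$ modulo $1$. By \eqref{mass}, the inner sum in Lemma \ref{l:formula} is therefore at most $T_d$. Lemma \ref{l:max} yields
$$(\mathcal B_3^\Sigma)^2\le(\mathcal B_3^\square)^2\le\frac{337}{48\pi^4}=0.0720\ldots<0.27^2.$$
For the lower bound take the triples from \eqref{peak} and keep only the two points $\pm x_0$ in \eqref{parseval}. This gives $Q_n/(p^2n)\ge2/\pi^4-o(1)$.
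\end{proof}

\section{General case}

This section uses only Theorems \ref{t:2} and \ref{t:3}(i). Write $n_j=p_1\cdots p_j$, and $\|R\|=\max_{|z|=1}|R(z)|$ for a polynomial $R$. We need Bernstein's inequality \cite[Chapter X]{Zygmund}: a trigonometric polynomial $g$ of degree at most $D$ satisfies $\max|g'|\le D\max|g|$. It gives an upper counterpart to the recursive lower bound in \cite{Beiter}.

\begin{lemma}\label{l:bern}
For $k\ge1$ we have $L_{n_{k+1}}\le L_{n_1}\cdots L_{n_k}/\sin(1/p_{k+1})$.
\end{lemma}

\begin{proof}
The inverse cyclotomic polynomials $\Psi_j(z)=(z^{n_j}-1)/\Phi_{n_j}(z)$ (see \cite{Moree}) satisfy $\Psi_1(z)=z-1$ and $\Psi_{j+1}(z)=\Psi_j(z^{p_{j+1}})\Phi_{n_j}(z)$. Put $m=n_k$, $\ell=p_{k+1}$ and
$$R(z)=(z^m-1)\Phi_{m\ell}(z)=\Psi_k(z)\Phi_m(z^\ell).$$
Then $\|R\|\le2L_{n_1}\cdots L_{n_k}$ and $\deg R\le m\ell$.

The trigonometric polynomial $g(\theta)=e^{-im\ell\theta}R(e^{2i\theta})$ has degree at most $m\ell$ and vanishes at the multiples of $\pi/m$. Let $\theta$ be at distance $\tau/m$ from the nearest one, where $0<\tau\le\pi/2$. By Bernstein's inequality,
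$$|\Phi_{m\ell}(e^{2i\theta})|=\frac{|g(\theta)|}{2\sin\tau}\le\|R\|\,\frac{\min\{1,\ell\tau\}}{2\sin\tau}.$$
The last fraction is largest at $\tau=1/\ell$.
\end{proof}

To pass from $L$ to $A$ we use the factorization found in \cite{Height}, with a direct proof.

\begin{lemma}\label{l:fact}
For $n=n_k$ we have
$$A_n\le2^{k-1}\prod_{j=1}^{k-2}S_{n_j}^{k-j-1},\qquad
S_n\le2^{k-1}n\prod_{j=1}^{k-2}L_{n_j}^{k-j-1}.$$
\end{lemma}

\begin{proof}
In $\Phi_n(z)=\prod_{d\mid n}(1-z^{n/d})^{\mu(d)}$, group the composite $d$ by their two largest prime factors $p_{j+1}<p_i$. For $j\ge1$ such a group has product $\Phi_{n_j}(y)$, and for $j=0$ it is $1-y$, where $y$ is a power of $z$. Each $j$ occurs with $k-j-1$ values of $i$. Let $P$ be the product of all the groups. Then
$$\Phi_n(z)\equiv P(z)\prod_{i=1}^k(1-z^{n/p_i})^{-1}\equiv P(z)H(z)\pmod{z^n},$$
where $H$ is the truncation of the power series to degrees below $n$.

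All coefficients of $H$ are $0$ or $1$, because an exponent $\sum_i c_in/p_i<n$ with $c_i\ge0$ has $c_i<p_i$ and determines each $c_i$ modulo $p_i$. So $A_n$ is at most the sum of the absolute values of the coefficients of $P$, which gives the first bound. Parseval's identity for $PH$ gives $Q_n\le n\|P\|^2$, and the second bound follows from \eqref{chain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:k}]
Comparing the exponents of each prime shows that
$$n_{k+1}M_{n_{k+1}}=p_{k+1}\prod_{j=1}^kn_jM_{n_j},\qquad
M_{n_k}=\prod_{j=1}^{k-2}(n_jM_{n_j})^{k-j-1}.$$
So Lemmas \ref{l:bern} and \ref{l:fact} imply
$$\mathcal B_{k+1}^\circ\le\prod_{j=1}^k\mathcal B_j^\circ,\quad
\mathcal B_k^\Sigma\le2^{k-1}\prod_{j=1}^{k-2}(\mathcal B_j^\circ)^{k-j-1},\quad
\mathcal B_k\le2^{k-1}\prod_{j=1}^{k-2}(\mathcal B_j^\Sigma)^{k-j-1}.$$
We have $\mathcal B_1^\circ=1$, so $\mathcal B_1^\circ\mathcal B_2^\circ\mathcal B_3^\circ=4/\pi^4=C^{16}$. By induction the first inequality gives $\mathcal B_k^\circ\le\prod_{j<k}\mathcal B_j^\circ\le C^{2^k}$ for $k\ge4$. Since $\sum_{j=1}^{k-2}(k-j-1)2^j=2^k-2k$, the other two give in turn
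$$\mathcal B_k^\Sigma\le e^{O(k^2)}C^{2^k},\qquad\mathcal B_k\le e^{O(k^4)}C^{2^k}.\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPV} P.~T. Bateman, C. Pomerance, R.~C. Vaughan, \emph{On the size of the coefficients of the cyclotomic polynomial}, Colloq. Math. Soc. J\'anos Bolyai 34, North-Holland, 1984, 171--202.

\bibitem{Height} B. Bzd\k{e}ga, \emph{On the height of cyclotomic polynomials}, arXiv:1012.3897.

\bibitem{Beiter} B. Bzd\k{e}ga, \emph{On a generalization of Beiter Conjecture}, arXiv:1407.3359.

\bibitem{Circle} B. Bzd\k{e}ga, \emph{Products of cyclotomic polynomials on unit circle}, arXiv:1606.07622.

\bibitem{BHM} B. Bzd\k{e}ga, A. Herrera-Poyatos, P. Moree, \emph{Cyclotomic polynomials at roots of unity}, Acta Arith. 184 (2018), 215--230.

\bibitem{GM} Y. Gallot, P. Moree, \emph{Ternary cyclotomic polynomials having a large coefficient}, arXiv:0712.2365.

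\bibitem{JMRSV} B. Juran, P. Moree, A. Riekert, D. Schmitz, J. V\"ollmecke, \emph{A proof of the corrected Sister Beiter cyclotomic coefficient conjecture inspired by Zhao and Zhang}, arXiv:2304.09250.

\bibitem{Moree} P. Moree, \emph{Reciprocal cyclotomic polynomials}, arXiv:0709.1570.

\bibitem{Sanna} C. Sanna, \emph{A survey on coefficients of cyclotomic polynomials}, arXiv:2111.04034.

\bibitem{Zygmund} A. Zygmund, \emph{Trigonometric Series}, vol.~II, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
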